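\documentclass{amsart}

\usepackage{a4wide}
\usepackage{url}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\title{On the Elsholtz--Planitzer bound for sequences with Property P}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of positive integers has `Property P' if none of its members divides the sum of two larger ones. Elsholtz and Planitzer constructed such a set $S$ with $S(x)\gg\frac{\sqrt{x}}{\sqrt{\log x}(\log\log x)^2(\log\log\log x)^2}$. We give a short elementary proof of their theorem, for the same set, without counting integers with a prescribed number of prime factors. We also show that if another explicit set may be used, then no facts about primes are needed at all: the recursion $m\mapsto m^3-m$ yields a set with Property P whose counting function eventually exceeds $\sqrt{x}$.
\end{abstract}

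\maketitle

\section{Introduction}

Following Erd\H{o}s and S\'ark\"ozy~\cite{ES}, we say that a set $A=\{a_1<a_2<\ldots\}$ of positive integers has `Property P' if $a\nmid b+c$ for all $a,b,c\in A$ with $a<b\le c$. (Some authors require $b<c$. Allowing $b=c$ only strengthens the theorems below.) Erd\H{o}s and S\'ark\"ozy showed that such a set has density $0$. Upper bounds for sets with pairwise coprime elements are due to Schoen~\cite{Schoen} and Baier~\cite{Baier}, and Bedert~\cite{Bedert} found the maximal size of a subset of $\{1,\ldots,n\}$ with Property P for large $n$.

As for lower bounds, let $q_1<q_2<\ldots$ be the primes congruent to $3 \bmod 4$. Their squares, the example given in~\cite{ES}, have Property P and a counting function of order $\sqrt{x}/\log x$. Erd\H{o}s asked for denser examples, and in particular for one with $a_n<n^2$. Elsholtz and Planitzer~\cite{EP} obtained the following improvement, which we prove anew.

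\begin{theo}[Elsholtz and Planitzer]\label{ThmS}
The set $S$ defined in \eqref{SDef} has Property P, and
$$S(x)\gg\frac{\sqrt{x}}{\sqrt{\log x}\,(\log\log x)^2(\log\log\log x)^2}.$$
\end{theo}

Let $N$ be the set of square-free positive integers all of whose prime factors are $3\bmod 4$, and let $\omega(\nu)$ be the number of distinct prime factors of $\nu$. The set of~\cite{EP} is
\begin{equation}\label{SDef}
S=\bigcup_{i=1}^{\infty}S_i,\qquad S_i=\left\{q_i^4\nu^2:\nu\in N,\ \omega(\nu)=i\right\}.
\end{equation}
The original proof, which is the only one for this set that we know of, estimates the sets $S_i$ one at a time. This takes an asymptotic formula of Meng that is uniform in $i$, a numerical check that its main term is positive, and a calculation with Stirling's formula. We avoid all three by never fixing $i$. It is enough that $N$ has $\gg y/\sqrt{\log y}$ elements up to $y$ and that most of them have $\omega(\nu)\ll\log\log y$. We deduce the first fact from Mertens' formula and the second from the trivial bound for the mean of the divisor function.

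One may also read Theorem~\ref{ThmS} as asking only for some explicit set of the stated size. In that form it was superseded in 2026. The DeepMind system of~\cite{DM} found sets with Property P and $A(x)\gg\sqrt{x}$, and even $A(x)\gg x^{1-\epsilon}$. Contributors to~\cite{Bloom} simplified the construction and reached $A(x)\ge x/(\log x)^{\mathcal{O}(\log\log\log x)}$.\footnote{Our account of \cite{DM} and \cite{Bloom}, and of the block example in \cite{ES}, is from memory. No proof below depends on it.} In the simplest version known to us, the $k$-th block of the set consists of the integers in a short interval that are $0$ modulo the $k$-th odd prime and $1$ modulo the earlier ones. It is counted by the Chinese Remainder Theorem and an upper bound for the product of these primes. This says nothing about $S$, but it gives a quick proof of existence. We simplify that proof too, by removing the primes, the bound for their product and the Chinese Remainder Theorem.

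\begin{theo}\label{ThmT}
The set $T$ defined in \eqref{TDef} has Property P, and $T(x)>\sqrt{x}$ for all $x\ge 3\cdot 6^{21}$.
\end{theo}

Here we put $m_1=6$ and $m_{k+1}=m_k^3-m_k$, and
\begin{equation}\label{TDef}
T=\bigcup_{k=1}^{\infty}\left(T_k^-\cup T_k^+\right),\qquad
\begin{aligned}
T_k^-&=\left\{n\in\left(2m_k^{21},3m_k^{21}\right]: n\equiv 1-m_k \bmod m_{k+1}\right\},\\
T_k^+&=\left\{n\in\left(2m_k^{35},3m_k^{35}\right]: n\equiv 1+m_k \bmod m_{k+1}\right\}.
\end{aligned}
\end{equation}
Thus $T$ exceeds the bound of Theorem~\ref{ThmS} and satisfies $a_n<n^2$ for large $n$. It is thinner than the best sets of~\cite{DM,Bloom}, and only the simplification is claimed here. The two theorems are proved independently, Theorem~\ref{ThmS} in Sections~\ref{SecP}--\ref{SecCount} and Theorem~\ref{ThmT} in Section~\ref{SecT}.

Several of the ideas we use are not ours. The indicator factor $q_i^4$ comes from~\cite{EP}. It has a precursor in the large primitive sets of Martin and Pomerance~\cite{MP}, who also bound all relevant indicator primes by the largest one, but who count with the Sathe--Selberg theorem. Lemma~\ref{LemN} is a weak form of a classical asymptotic formula (see e.g.~\cite{Wirsing}), and we prove it by the standard device of attaching one large prime. Placing residue classes in intervals $(2X,3X]$ goes back to~\cite{ES}. Giving each block a small divisor, modulo which all later blocks are controlled, is the idea of~\cite{DM,Bloom}. The recursion for $m_k$ is a variant of the one in Euclid's proof that there are infinitely many primes.

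\section{Notation}

For $A\subset\mathbb{N}$ we write $A(x)$ for the number of elements of $A$ not exceeding $x$. The letters $p$ and $q$ are reserved for primes, and $\tau(n)$ is the number of divisors of $n$. Note that $1\in N$. The constants implied by $\ll$, $\gg$ and $\mathcal{O}$ are absolute, and such estimates are asserted for all sufficiently large values of the variable.

\section{The set $S$ satisfies Property P}\label{SecP}

For $\nu\in N\setminus\{1\}$ put $f(\nu)=q_{\omega(\nu)}^2\,\nu$, so that $S$ consists of the numbers $f(\nu)^2$.

\begin{lem}\label{LemPrim}
If $f(\mu)\mid f(\nu)$, then $\mu=\nu$. In particular, $f$ is injective.
\end{lem}

\begin{proof}
As $\nu$ is square-free, $q_{\omega(\nu)}$ is the only prime whose square divides $f(\nu)$. Hence $\omega(\mu)=\omega(\nu)$, and cancelling $q_{\omega(\nu)}^2$ gives $\mu\mid\nu$. Both numbers are square-free and have equally many prime factors, so they are equal.
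\end{proof}

\begin{lem}\label{LemP}
If $a,b,c\in S$ and $a\mid b+c$, then $a=b$. In particular, $S$ has Property P.
\end{lem}

\begin{proof}
Write $a=u^2$, $b=v^2$ and $c=w^2$, where $u,v,w$ are values of $f$. A prime $q\mid u$ is $3\bmod 4$, so $-1$ is not a square modulo $q$, and $q\mid v^2+w^2$ forces $q\mid v$ and $q\mid w$. Dividing $u,v,w$ by $q$ and repeating, we obtain $u\mid v$. Now Lemma~\ref{LemPrim} gives $u=v$.
\end{proof}

\section{Products of any number of distinct primes}\label{SecN}

The only result we quote is the elementary formula of Mertens \cite[Theorem 7.3]{Apostol}: for $r\in\{1,3\}$,
\begin{equation}\label{Mertens}
\sum_{\substack{p\le t\\ p\equiv r\bmod 4}}\frac{\log p}{p}=\frac12\log t+\mathcal{O}(1).
\end{equation}
We recall three standard consequences. Partial summation with $r=1$ gives
\begin{equation}\label{Product}
\prod_{\substack{p\le t\\ p\not\equiv 3\bmod 4}}\left(1+\frac1p\right)\le\exp\Bigg(\sum_{\substack{p\le t\\ p\not\equiv 3\bmod 4}}\frac1p\Bigg)=\exp\left(\frac12\log\log t+\mathcal{O}(1)\right)\ll\sqrt{\log t}.
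\end{equation}
Next take $r=3$ and fix a sufficiently large constant $C$. For large $t$ the primes in $(t/C,t]$ contribute at least $1$ to \eqref{Mertens}, and each contributes at most $C(\log t)/t$. Therefore
\begin{equation}\label{Chebyshev}
\#\{q\in(t/C,t]: q\equiv 3\bmod 4\}\ge\frac{t}{C\log t}.
\end{equation}
Finally, for large $k$ we may choose $t=2Ck\log k\le k^2$ in \eqref{Chebyshev} and get
\begin{equation}\label{qk}
q_k\le 2Ck\log k.
\end{equation}

\begin{lem}\label{LemN}
We have $N(y)\gg y/\sqrt{\log y}$.
\end{lem}

\begin{proof}
Let $y$ be large and $z=y^{1/3}$. Every positive integer can be written as $\mu\ell s^2$, where $\mu\in N$ and $\ell$ is a product of distinct primes $p\not\equiv3\bmod 4$. Hence \eqref{Product} gives
$$\log z\le\sum_{n\le z}\frac1n\le\sum_{\substack{\mu\le z\\ \mu\in N}}\frac1\mu\cdot\prod_{\substack{p\le z\\ p\not\equiv 3\bmod 4}}\left(1+\frac1p\right)\cdot\sum_{s=1}^{\infty}\frac1{s^2}\ll\sqrt{\log z}\sum_{\substack{\mu\le z\\ \mu\in N}}\frac1\mu,$$
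so the last sum is $\gg\sqrt{\log y}$. Now multiply each $\mu\in N$ with $\mu\le z$ by each prime $q\equiv 3\bmod 4$ in $(y/(C\mu),y/\mu]$. Since $q>z^2/C>\mu$, the product $\mu q\le y$ lies in $N$ and has largest prime factor $q$. These products are therefore distinct, and \eqref{Chebyshev} yields
\[N(y)\ge\frac{y}{C\log y}\sum_{\substack{\mu\le z\\ \mu\in N}}\frac1\mu\gg\frac{y}{\sqrt{\log y}}.\qedhere\]
\end{proof}

\section{The counting function of $S$}\label{SecCount}

\begin{proof}[Proof of Theorem~\ref{ThmS}]
Property P was shown in Lemma~\ref{LemP}. For large $x$ put
$$K=\lceil 3\log\log x\rceil,\qquad y=\frac{\sqrt{x}}{q_K^2}\gg\frac{\sqrt{x}}{(\log\log x)^2(\log\log\log x)^2},$$
where the estimate follows from \eqref{qk}. Since $2^{\omega(n)}\le\tau(n)$ and $2^K\ge(\log x)^2$, we have
$$\#\{n\le y:\omega(n)>K\}\le 2^{-K}\sum_{n\le y}\tau(n)\le\frac{y(1+\log y)}{(\log x)^2}\le\frac{y}{\log x}.$$
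Every $\nu\in N$ with $1<\nu\le y$ and $\omega(\nu)\le K$ gives an element $f(\nu)^2\le q_K^4y^2=x$ of $S$, and these elements are distinct by Lemma~\ref{LemPrim}. With Lemma~\ref{LemN} we conclude that
\[S(x)\ge N(y)-1-\frac{y}{\log x}\gg\frac{y}{\sqrt{\log x}}\gg\frac{\sqrt{x}}{\sqrt{\log x}\,(\log\log x)^2(\log\log\log x)^2}.\qedhere\]
\end{proof}

\section{The set $T$ and its counting function}\label{SecT}

\begin{proof}[Proof of Theorem~\ref{ThmT}]
Since $m_k^2<m_{k+1}<m_k^3$, the blocks $T_1^-,T_1^+,T_2^-,T_2^+,\ldots$ lie, in this order, in disjoint intervals of the form $(2X,3X]$. Let $a<b\le c$ be elements of $T$, with $a\in T_k^{\pm}$.

If $c$ lies in the same block as $a$, then $2a<b+c\le 6X<3a$, so $a\nmid b+c$. Otherwise put $d=m_k\pm1\ge5$, with the sign of the block of $a$. As $d\mid m_{k+1}$, all elements of this block are $0\bmod d$. All elements of later blocks are $1$ or $2 \bmod d$. Indeed, those with index $l>k$ are $1\bmod m_l$, where $m_{k+1}\mid m_l$, and those of $T_k^+$ are $2\bmod (m_k-1)$. Thus $b+c$ is $1$, $2$, $3$ or $4\bmod d$ while $d\mid a$, and again $a\nmid b+c$.

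A block in $(2X,3X]$ with index $k$ has at least $\lfloor X/m_k^3\rfloor$ elements, so
$$|T_k^-|^2\ge m_k^{36}>3m_k^{35}\qquad\text{and}\qquad |T_k^+|^2\ge m_k^{64}>3m_{k+1}^{21}.$$
That is, the square of the size of each block exceeds the right endpoint of the next interval. Given $x\ge3\cdot6^{21}$, let $B$ be the last block whose interval ends at or before $x$. Then $T(x)\ge|B|>\sqrt{x}$.
\end{proof}

\end{document}
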